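\documentclass{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{corol}[defi]{Corollary}

\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}
\newcommand{\sse}{\subseteq}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\lit}{lit}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\mvd}{\mu vd}
\DeclareMathOperator{\nM}{nM}
\DeclareMathOperator{\fld}{fld}

\begin{document}

\title{On variables with few occurrences in lean clause-sets:\\ degree sequences, autarkies and non-boolean domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
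\maketitle

\begin{abstract}
Kullmann and Zhao proved that every lean clause-set $F$ has a variable occurring at most $\nM(\sigma(F))$ times, where $\sigma(F)$ is the surplus and $\nM(k)$ is the $k$-th natural number not of the form $2^m-1$. They conjectured that a non-trivial autarky can be computed in polynomial time whenever this bound fails. We prove the conjecture, as part of a stronger theorem which bounds the whole degree sequence: in a lean clause-set of deficiency $k$, the $j$-th smallest variable-degree is at most $\nM(k)+j-1$. This is sharp for all $j$ and $k$. We then remove the degree condition from the algorithmic result, by showing that satisfiability is decidable in time $2^{\delta(F)-\sigma(F)}$ times a polynomial, where $\delta(F)$ is the deficiency. Finally we generalise the bound to variables with arbitrary finite domains $D_v$. Here some variable $v$ occurs at most $\sigma(F)+\abs{D_v}-1+\floor{\sqrt{\sigma(F)-1}}$ times, which is sharp for every value of the surplus. For domains of size at most $q$ the last term can be replaced by $(q-1)\log_q\sigma(F)$, which is sharp up to an additive constant depending on $q$.
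\end{abstract}

\section{Introduction}

A clause-set is \emph{lean} if it has no non-trivial autarky, that is, no partial assignment which touches some clause and satisfies all the clauses it touches. The basic examples are the minimally unsatisfiable clause-sets. Our subject is the existence of rarely occurring variables in lean clause-sets, and the computation of an autarky when such variables are missing. The parameters are the \emph{deficiency} $\delta(F)=c(F)-n(F)$, clauses minus variables, and the \emph{surplus} $\sigma(F)\le\delta(F)$, the least deficiency of a restriction $F[V]$ to a non-empty set $V$ of variables.

We start from Theorem 4.1 of Kullmann and Zhao \cite{KZ10}. It says that the minimum variable-degree of a lean $F$ satisfies $\mvd(F)\le\nM(\sigma(F))$, where $\nM(k)\le k+1+\log_2k$ is the $k$-th non-Mersenne number. No value of $\nM$ can be lowered in this statement \cite{KZ14}. However, the theorem concerns a single variable, it does not produce the autarky which must exist if the bound fails, and it is restricted to boolean variables. We remove these three limitations.

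Let $\vd_j(F)$ be the $j$-th smallest variable-degree of $F$, and let $\sigma_j(F)\le\delta(F)$ be the minimum of $\delta(F[V])$ over $\abs V\ge j$, so that $\sigma_1=\sigma$. Our main result (Theorem \ref{thm:main}) yields
\[
  \vd_j(F)\le\nM(\sigma_j(F))+j-1
\]
for lean $F$ and all $j$, together with a polynomial-time algorithm which finds a non-trivial autarky if one of these inequalities fails. The case $j=1$ proves Conjecture 4.3 of \cite{KZ10}. The bound is attained for every $j$ and every value of $\sigma_j$.

The autarkies of that conjecture are satisfying assignments of restrictions $F[V]$ whose surplus equals their deficiency. It is natural to ask whether large degrees are needed at all for finding them. They are not: by Theorem \ref{thm:sat}, satisfiability is fixed-parameter tractable in $\delta(F)-\sigma(F)$. The extension to non-boolean variables, the second open problem of \cite{KZ10}, is Theorem \ref{thm:nonbool}. The optimal bound changes its shape there, since for unrestricted domains the logarithm becomes a square root.

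\paragraph{Related work}

Minimally unsatisfiable $F$ satisfy $\delta(F)\ge1$ \cite{AL86} and $\mvd(F)\le2\delta(F)$ \cite{Ku00}. The closest work to ours is the extended version \cite{KZ14} of \cite{KZ10}. Besides sharpness for lean clause-sets, it shows that the clauses satisfied by the unknown autarky can be \emph{removed} in polynomial time. Finding the autarky is left open there, and the problem is posed again in \cite{KZ15,Ku16}. For minimally unsatisfiable clause-sets, finer upper and lower bounds on $\mvd$ are given in \cite{KZ14,KZ15}; we do not pursue that question.

Satisfiability is decidable in polynomial time for bounded maximal deficiency $\delta^*(F)$ \cite{Ku00,FKS02}, and Szeider \cite{Sz04} obtained running time $2^{\delta^*(F)}$ times a polynomial. Theorem \ref{thm:sat} strengthens this result, and uses it as a subroutine. Deficiency and autarkies for non-boolean variables were developed in \cite{Ku11}. For minimally unsatisfiable $F$ with domain sizes at most $q$, that work proves $\mvd(F)\le q$ if $\delta(F)=1$, and $\mvd(F)\le q\cdot\delta(F)$ under an additional stability assumption.

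From \cite{KZ10} we take splitting on the more frequent literal, and the passage to minimal sets realising the surplus (the class $\mathcal{MLCR}$). The use of the surplus to control splitting appears in \cite{Sz04}. Our starting observation is that minimality of such a set can replace saturation, the non-constructive step in \cite{KZ10}.

\paragraph{Overview}

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:systems} provides tools for a submodular abstraction of clause-sets. Section \ref{sec:main} contains the main theorem and its sharpness. The satisfiability algorithm is given in Section \ref{sec:sat}, and non-boolean variables are treated in Section \ref{sec:nonbool}. Section \ref{sec:open} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

We follow \cite{KZ10,Ku11}, and use $\NN=\set{1,2,\dots}$. Non-boolean variables are allowed from the start, since our tools are the same for them.

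\subsection{Clause-sets}

A variable $v$ has a finite domain $D_v$ and \textbf{weight} $w(v):=\abs{D_v}-1\ge1$. We put $w(V):=\sum_{v\in V}w(v)$. A \textbf{literal} is a pair $(v,\ve)$ with $\ve\in D_v$, meaning ``$v\ne\ve$''. The sets of all literals over $v$ and over $V$ are $\lit(v)$ and $\lit(V)$. A variable is \textbf{boolean} if $w(v)=1$; its two literals are then complementary, written $x,\ol x$.

A \textbf{clause} is a finite set of literals with distinct variables. A \textbf{multi-clause-set} $F$ is a finite family of clauses, where copies of a clause count as different elements; without repetitions it is a \textbf{clause-set}. It has $c(F)$ clauses and $n(F):=\abs{\var(F)}$ variables. The \textbf{deficiency} is $\delta(F):=c(F)-w(\var(F))$, and $\delta^*(F):=\max_{G\sse F}\delta(G)$. The \textbf{degrees} $\ld_F(x)$ and $\vd_F(v)$ count the clauses containing the literal $x$, respectively the variable $v$. The sorted variable-degrees are $\mvd(F)=\vd_1(F)\le\dots\le\vd_{n(F)}(F)$.

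For $V\sse\var(F)$, the \textbf{restriction} $F[V]$ is the multi-clause-set of all non-empty $C\cap\lit(V)$ with $C\in F$. For $L\subsetneq\var(F)$ and $1\le j\le n(F)$ let
\[
  \sigma(F;L):=\min_{V\not\sse L}\delta(F[V]),\qquad \sigma_j(F):=\min_{\abs V\ge j}\delta(F[V]).
\]
The \textbf{surplus} is $\sigma(F):=\sigma(F;\es)=\sigma_1(F)$. For algorithms, the domains are listed in the input.

\subsection{Autarkies}

A \textbf{partial assignment} $\vp$ gives a value $\vp(v)\in D_v$ to each $v\in\var(\vp)$. Its set of true literals is
\[
  T(\vp):=\set{(v,\ve)\in\lit(\var(\vp)):\ve\ne\vp(v)},
\]
and it satisfies the clauses meeting $T(\vp)$. It is an \textbf{autarky} for $F$ if it satisfies all clauses of $F$ meeting $\lit(\var(\vp))$. We always assume $\var(\vp)\sse\var(F)$, and call $\vp$ \textbf{non-trivial} if $\var(\vp)\ne\es$. If there is no non-trivial autarky, $F$ is \textbf{lean}.

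\subsection{Non-Mersenne numbers}

Let $\nM(k)$ be the $k$-th element of $\NN\sm\set{2^m-1:m\in\NN}$, so that $\nM(k)\ge k+1$. Let $\fld(d):=\floor{\log_2d}$. There are exactly $d-1-\fld(d)$ non-Mersenne numbers below $d$. Hence for $d,k\in\NN$ we have
\begin{equation}\label{eq:nM}
  d>\nM(k)\iff d-\fld(d)>k,
\end{equation}
and $d-\fld(d)=k$ for $d=\nM(k)$.

\subsection{Submodular functions}

A function $f$ on the subsets of a finite set is \textbf{submodular} if always $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$, and \textbf{supermodular} if $-f$ is submodular. We use four standard facts about submodular $f$, where $A\sse B$.
\begin{enumerate}
\item[(S1)] $\sum_{x\in B\sm A}\big(f(B)-f(B\sm\set x)\big)\le f(B)-f(A)$.
\item[(S2)] If $f$ is monotone (non-decreasing), then $f(B\cup C)-f(A\cup C)\le f(B)-f(A)$ for all $C$.
\item[(S3)] If the ground set is partitioned into $E,E'$, then $X\mapsto\min_{Y\sse E'}f(X\cup Y)$ is submodular on the subsets of $E$.
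\item[(S4)] Among the sets between $A$ and $B$ there are a smallest and a largest minimiser of $f$. Given an oracle for $f$, they can be computed in polynomial time \cite{Sch00}.
\end{enumerate}

\section{Submodular systems}
\label{sec:systems}

We replace a clause-set by the function which counts satisfied clauses. This makes available an operation which need not yield a clause-set again, the elimination of variables in Lemma \ref{lem:elim}.

\begin{defi}
A \textbf{system} is a pair $(U,\rho)$, where $U$ is a finite non-empty set of variables and $\rho$ is a monotone, submodular, integer-valued function on the subsets of $\lit(U)$ with $\rho(\es)=0$. For $V\sse U$ let $\delta_\rho(V):=\rho(\lit(V))-w(V)$.
\begin{enumerate}
\item The \textbf{deficiency} of the system is $\delta_\rho(U)$, and the \textbf{degree} of $v$ is $\rho(\lit(v))$.
\item An \textbf{autarky} is a partial assignment $\vp$ over $U$ with $\rho(T(\vp))=\rho(\lit(\var(\vp)))$. It is a \textbf{solution} if $\var(\vp)=U$.
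\item The system is \textbf{tight} if $\delta_\rho(V)\ge\delta_\rho(U)$ for all $\es\ne V\subsetneq U$, and \textbf{critical} if all these inequalities are strict.
\end{enumerate}
\end{defi}

\noindent Remarks:
\begin{enumerate}
\item For a multi-clause-set $F$ let $\rho_F(A)$ count the clauses meeting $A$. Then $(\var(F),\rho_F)$ has the same degrees and autarkies as $F$, and $\delta_{\rho_F}(V)=\delta(F[V])$.
\item The \textbf{restriction} to $\es\ne V\sse U$ is the system $(V,\rho)$. The \textbf{contraction} by $\vp$ is the system $A\mapsto\rho(A\cup T(\vp))-\rho(T(\vp))$ on $U\sm\var(\vp)$.
\item Algorithms access $\rho$ by an oracle. From now on, ``compute'' means ``compute in deterministic polynomial time''.
\item A \textbf{core} is a set of least size among those minimising $\delta_\rho$ over the non-empty subsets of $U$. The restriction to a core is critical. As $\delta_\rho$ is submodular, we can compute a core by (S4), prescribing one element in all possible ways.
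\end{enumerate}

The first lemma is a transversal theorem of Rado's type (compare \cite{McD75}). For clause-sets it describes matching autarkies \cite{Ku03,Ku11}.

\begin{lem}\label{lem:ext}
Consider a system $(U,\rho)$, a partial assignment $\vp$ with $T:=T(\vp)$, and $W\sse U\sm\var(\vp)$. Suppose that $Y=W$ minimises $\rho(T\cup\lit(Y))-w(Y)$ over $Y\sse W$. Then we can compute an extension $\psi$ of $\vp$ to $\var(\vp)\cup W$ with $\rho(T(\psi))=\rho(T\cup\lit(W))$.
\end{lem}
\begin{proof}
Assume $W\ne\es$, take $v\in W$, and let $m$ be the minimum in the assumption. For $A\sse\lit(v)$ put
\[
  h(A):=\min_{Y\sse W\sm\set v}\big(\rho(T\cup A\cup\lit(Y))-w(Y)\big).
\]
This function is monotone and submodular, with $h(\es)\ge m$ and $h(\lit(v))=m+w(v)$. Since $v$ has $w(v)+1$ literals, (S1) yields $x=(v,\ve)$ with $h(\lit(v)\sm\set x)=m+w(v)$, and we find $x$ by (S4). Extend $\vp$ by $v\mapsto\ve$, let $T'$ be the new set of true literals, and let $W':=W\sm\set v$. For all $Y\sse W'$ we have
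\[
  \rho(T'\cup\lit(Y))-w(Y)\ge\rho(T\cup\lit(W))-w(W')\ge\rho(T'\cup\lit(W'))-w(W').
\]
So the assumption holds for $T',W'$, and $Y=W'$ shows $\rho(T'\cup\lit(W'))=\rho(T\cup\lit(W))$. Now repeat.
\end{proof}

\begin{corol}\label{cor:ext}
Consider a system $(U,\rho)$.
\begin{enumerate}
\item Let $\vp$ be an autarky and $\var(\vp)\sse V\sse U$. If $\delta_\rho(V)\le\delta_\rho(Z)$ for all $\var(\vp)\sse Z\sse V$, then we can compute an autarky on $V$ extending $\vp$.
\item If the system is tight, then from a solution of the restriction to a core we can compute a solution.
\item If the system is tight and has deficiency at most $0$, then we can compute a solution.
\end{enumerate}
\end{corol}
\begin{proof}
For an autarky, (S2) gives $\rho(T(\vp)\cup A)=\rho(\lit(\var(\vp))\cup A)$ for all $A$. So Part 1 is Lemma \ref{lem:ext} with $W=V\sm\var(\vp)$. Parts 2 and 3 are cases of it with $V=U$, the latter with $\vp$ empty.
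\end{proof}

\begin{lem}\label{lem:elim}
Consider a system $(U,\rho)$ and $L\subsetneq U$ with $\delta_\rho(W)\ge0$ for all $W\sse L$. For $A\sse\lit(U\sm L)$ let
\[
  \rho^L(A):=\min_{W\sse L}\big(\rho(A\cup\lit(W))-w(W)\big).
\]
\begin{enumerate}
\item $(U\sm L,\rho^L)$ is a system, with $\rho(A)\le\rho^L(A)+w(L)$ and $\delta_{\rho^L}(V)=\min_{W\sse L}\delta_\rho(V\cup W)$.
\item From an autarky for $\rho^L$ we can compute an autarky for $\rho$ extending it.
\item If $(U,\rho)$ is tight, then both systems have the same deficiency, and from a solution for $\rho^L$ we can compute a solution for $\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1 follows from the definition and (S3). Let $\vp$ be an autarky for $\rho^L$, with $V:=\var(\vp)$ and $T:=T(\vp)$, and let $W\sse L$ minimise $\delta_\rho(V\cup W)$. For $Y\sse W$ we have
\begin{align*}
  \rho(T\cup\lit(Y))-w(Y)&\ge\rho^L(T)=\rho^L(\lit(V))\\
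  &=\rho(\lit(V\cup W))-w(W)\ge\rho(T\cup\lit(W))-w(W).
\end{align*}
Thus Lemma \ref{lem:ext} applies, and $Y=W$ shows $\rho(T\cup\lit(W))=\rho(\lit(V\cup W))$. We obtain an autarky on $V\cup W$. In a tight system we may take $W=L$ when $V=U\sm L$, which gives Part 3.
\end{proof}

\section{Lean clause-sets and their degree sequences}
\label{sec:main}

The following is our main result. We prove it first for tight systems, in Subsection \ref{sec:tight}, and then in general, in Subsection \ref{sec:general}.

\begin{thm}\label{thm:main}
There is a polynomial-time algorithm which, given a boolean multi-clause-set $F$ and $L\subsetneq\var(F)$, returns a non-trivial autarky for $F$ or a variable $v\in\var(F)\sm L$. In the second case $k:=\sigma(F;L)\ge1$, and
\[
  \vd_F(v)\le\nM(k)+\abs L,\qquad \ld_F(x)\le k+\abs L\ \text{ for both } x\in\lit(v).
\]
\end{thm}

For lean $F$ and $L=\es$ we recover Theorem 4.1 of \cite{KZ10}. For arbitrary $F$ and $L=\es$ we obtain Conjecture 4.3 of that paper:

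\begin{corol}\label{cor:conj}
For boolean $F$ with $n(F)>0$, $\sigma(F)\ge1$ and $\mvd(F)>\nM(\sigma(F))$, a non-trivial autarky can be computed in polynomial time.
\end{corol}

\begin{corol}\label{cor:seq}
Consider boolean $F$ and $1\le j\le n(F)$. If $F$ is lean, then
\[
  \vd_j(F)\le\nM(\sigma_j(F))+j-1\le\nM(\delta(F))+j-1.
\]
If $\sigma_j(F)\le0$ or the first inequality fails, then a non-trivial autarky can be computed in polynomial time.
\end{corol}
\begin{proof}
Let $L$ consist of $j-1$ variables of smallest degrees. Then $\sigma(F;L)\le\sigma_j(F)$, and every $v\notin L$ has degree at least $\vd_j(F)$.
\end{proof}

Deleting $j-1$ variables and applying the bound of \cite{KZ10} gives only $\vd_j(F)\le\nM(\delta(F)+j-1)$. For fixed deficiency, the difference to Corollary \ref{cor:seq} is unbounded in $j$.

\subsection{The special case of tight systems}
\label{sec:tight}

The next lemma takes the place of saturation. It holds for every literal.

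\begin{lem}\label{lem:split}
Let $(U,\rho)$ be a critical boolean system of deficiency $k$ with $\abs U\ge2$. Let $\vp$ make just one literal $x$ true, and let $i:=\rho(\set x)$. Then the contraction by $\vp$ is tight with deficiency $k+1-i$, and each of its solutions, together with $\vp$, solves $(U,\rho)$.
\end{lem}
\begin{proof}
Let $(U',\rho')$ be the contraction. For $\es\ne V\sse U'$, criticality gives $\delta_{\rho'}(V)\ge\delta_\rho(V)-i\ge k+1-i$. On the other hand
\[
  \delta_{\rho'}(U')=\rho(\lit(U')\cup\set x)-i-\abs{U'}\le\rho(\lit(U))-i-\abs U+1=k+1-i.
\]
So equality holds here. In particular $\rho(\lit(U')\cup\set x)=\rho(\lit(U))$, which yields the last assertion.
\end{proof}

\begin{thm}\label{thm:tight}
Consider a tight boolean system of deficiency $k$. If $k\le0$, or if all degrees exceed $\nM(k)$, then we can compute a solution.
\end{thm}
\begin{proof}
By Corollary \ref{cor:ext} we may assume $k\ge1$, and pass to a core. So the system $(U,\rho)$ is critical, with minimum degree $d>\nM(k)\ge k+1$. A single variable would have degree $k+1$, and hence $\abs U\ge2$.

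Take any variable. By submodularity one of its literals $x$ has $i:=\rho(\set x)\ge d/2$. Make $x$ true. By Lemma \ref{lem:split} it suffices to solve the contraction, which is tight, has deficiency $k':=k+1-i$, and has all degrees at least $d-i$. If $k'\ge1$, then $2\le d-i\le d/2$, and \eqref{eq:nM} gives
\[
  (d-i)-\fld(d-i)\ge d-i-\fld(d)+1>k',
\]
that is, $d-i>\nM(k')$. So in every case the contraction fulfils the assumption, and we continue recursively. Each step makes one recursive call, with fewer variables. All systems encountered are restrictions of contractions of the original one, so the total time is polynomial.
\end{proof}

\subsection{Proof of the general case}
\label{sec:general}

The reduction to critical systems works for arbitrary domains.

\begin{lem}\label{lem:lift}
Given a multi-clause-set $F$ and $L\subsetneq\var(F)$, we can compute a non-trivial autarky, or a critical system $(V,\tau)$ with the following properties:
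\begin{enumerate}
\item $V\sse\var(F)\sm L$, and the deficiency is $\sigma(F;L)\ge1$.
\item We can compute the values of $\tau$, and $\rho_F(A)\le\tau(A)+w(L)$ for $A\sse\lit(V)$.
\item From a solution we can compute a non-trivial autarky for $F$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\sigma(F)\le0$, then Part 3 of Corollary \ref{cor:ext}, applied to the restriction of $\rho_F$ to a core, yields a non-trivial autarky. Otherwise Lemma \ref{lem:elim} applies. Let $\tau:=(\rho_F)^L$, and let $V$ be a core for $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that Lemma \ref{lem:lift} returns a system $(V,\tau)$. Suppose that $\tau(\set x)>k$ for some $x\in\lit(V)$. If $\abs V=1$, then $\tau(\lit(V))=k+1$, and making $x$ true is a solution. If $\abs V\ge2$, then Lemma \ref{lem:split} and Corollary \ref{cor:ext} give a solution. If all degrees of $(V,\tau)$ exceed $\nM(k)$, then Theorem \ref{thm:tight} gives a solution. In these cases we return an autarky for $F$.

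Otherwise some $v\in V$ has $\tau(\lit(v))\le\nM(k)$ and $\tau(\set x)\le k$ for both its literals. We return $v$; the bounds follow from $\rho_F\le\tau+\abs L$.
\end{proof}

\subsection{On the sharpness of the bound}

The case $j=1$ of the following lemma is from \cite{KZ14}.

\begin{lem}\label{lem:sharp}
For all $j,k\in\NN$ there is a lean boolean clause-set $F$ with $\sigma_j(F)=\delta(F)=k$ and $\vd_j(F)=\nM(k)+j-1$.
\end{lem}
\begin{proof}
Let $d:=\nM(k)$ and $m:=\fld(d)$, so that $d-m=k$ and $0\le d-2^m<2^m$. Let $\mathcal A$ consist of the $2^m$ clauses containing exactly the variables $y_1,\dots,y_m$, and let $z$ be a literal over a further variable. Start with the minimally unsatisfiable clause-set $\set{\set{\ol z}}\cup\set{C\cup\set z:C\in\mathcal A}$. Then $j-1$ times replace some clause $D$ containing $z$ by $D\cup\set u$ and $D\cup\set{\ol u}$, with $u$ over a new variable. The result $G$ is minimally unsatisfiable. Obtain $F$ by adding $d-2^m$ distinct clauses $C\cup\set{\ol z}$ with $C\in\mathcal A$.

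Since $G$ is lean and $\var(G)=\var(F)$, also $F$ is lean. We have $c(F)=d+j$ and $n(F)=m+j$, whence $\delta(F)=k$. All variables except the $j-1$ new ones have degree at least $d+j-1$. Corollary \ref{cor:seq} and the strict monotonicity of $\nM$ now force the asserted equalities.
\end{proof}

\section{On finding autarkies without a degree condition}
\label{sec:sat}

In this section all variables are boolean.

\begin{thm}\label{thm:sat}
For a multi-clause-set $F$ with $n(F)>0$ we can decide satisfiability, and find a satisfying assignment if there is one, in time $2^{\delta(F)-\sigma(F)}$ times a fixed polynomial in the size of $F$.
\end{thm}

We have $0\le\delta(F)-\sigma(F)\le\delta^*(F)$, because the clauses without variables from $V$ have deficiency at least $\delta(F)-\delta(F[V])$. For the $2^n$ clauses of length $n$ over $n$ variables, the two parameters are $0$ and $2^n-n$.

\begin{corol}\label{cor:near}
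Fix an integer $g\ge0$. In polynomial time we can find a non-trivial autarky for every $F$ which has a non-trivial autarky $\vp$ with $\delta(F[\var(\vp)])\le\sigma(F)+g$.
\end{corol}
\begin{proof}
For $\es\ne S\sse\var(F)$ let $m(S)$ be the minimum of $\delta(F[V])$ over $V\supseteq S$, and let $V(S)$ be the largest minimiser. Adding to $S$ a variable outside $V(S)$ increases $m(S)$, while $\sigma(F)\le m(S)\le\sigma(F)+g$ for $S\sse\var(\vp)$. So some $S\sse\var(\vp)$ with $\abs S\le g+1$ has $\var(\vp)\sse V(S)$. For this $S$, the restriction $F[V(S)]$ is satisfiable by Corollary \ref{cor:ext}. Thus it suffices to apply Theorem \ref{thm:sat} to all $F[V(S)]$ with $\abs S\le g+1$ and $m(S)\le\sigma(F)+g$. Their surplus is at least $\sigma(F)$.
\end{proof}

For the proof of the theorem we use Szeider's result \cite{Sz04}: satisfiability of $G$ can be decided, with a satisfying assignment if there is one, in time $2^{\delta^*(G)}$ times a polynomial. We reduce $F$ to polynomially many instances whose maximal deficiency exceeds $\delta(F)-\sigma(F)$ by at most $\log_2(c(F)+1)$.

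\subsection{Decided and forced literals}

Fix $F$, and let $U:=\var(F)$ and $g:=\delta(F)-\sigma(F)$. For $G\sse F$ and $Z\sse U$ let
\[
  \nu_Z(G):=\max_{K\sse G}\big(\abs K-\abs{\var(K)\cap Z}\big).
\]
By the defect form of Hall's theorem, this is the number of unmatched clauses in a maximum matching between $G$ and $Z$, where a clause is adjacent to its variables. The value and a maximiser can be computed. The function $\nu_Z$ is monotone and supermodular. It grows by at most $1$ if a clause is added to $G$ or a variable is removed from $Z$. Moreover
\begin{equation}\label{eq:gap}
  \nu_U(G)\le g\quad\text{whenever }\var(G)\ne U.
\end{equation}
Indeed, for $K\sse G$ the set $V:=U\sm\var(K)$ is non-empty, and $\delta(K)+\delta(F[V])\le\delta(F)$.

A \textbf{model} is a satisfying assignment of $F$ on all of $U$, viewed as its set of true literals. A \textbf{state} is a pair $(P,X)$ of disjoint sets of literals, with no complementary pair in $P\cup X$, such that every model containing $P$ contains $X$. We think of $P$ as decided and of $X$ as forced. For a state we define:
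\begin{itemize}
\item $R:=U\sm\var(P\cup X)$;
\item $H$, the set of clauses containing no literal of $P\cup X$;
\item $N$, the set of clauses containing no literal of $P$ and at most one of $X$;
\item $N_x:=\set{C\in N:x\in C}$ for $x\in X$;
\item $\eta:=\nu_R(H)$ and $\kappa:=\nu_{U\sm\var(P)}(N)$.
\end{itemize}
So $N$ is the disjoint union of $H$ and the $N_x$. The number $\eta$ is the maximal deficiency of the instance which remains when $P\cup X$ is made true. The next proof modifies a model along a matching, an idea also used in \cite{FKS02}.

\begin{lem}\label{lem:state}
Consider a state $(P,X)$.
\begin{enumerate}
\item If some model contains $P$, then $\eta\le\kappa$, and $N_x\ne\es$ for all $x\in X$.
\item If $\eta>\abs H-\abs R$, then we can compute $y\in R$ with the following property: if some model contains $P$, then there are such models with either value of $y$.
\end{enumerate}
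\end{lem}
\begin{proof}
Let $K\sse H$ attain the maximum defining $\eta$, and let $Z:=R\sm\var(K)$. Then $\nu_Z(H\sm K)=0$, since otherwise $K$ could be improved. A model $\alpha\supseteq P$ contains $X$, and so it satisfies the clauses of $K$ through variables in $R\sm Z$.

For Part 1, suppose that $\nu_Z((H\sm K)\cup N_x)=0$ for some $x\in X$. Using a matching, change $\alpha$ on $Z$ so that these clauses are satisfied through $Z$, and then flip $x$. The clauses of $K$ remain satisfied, and every clause outside $H\cup N_x$ contains a literal of $(P\cup X)\sm\set x$. We obtain a model containing $P$ but not $x$, which is impossible. Hence $\nu_Z((H\sm K)\cup N_x)\ge1$, and in particular $N_x\ne\es$.

Supermodularity now gives $\nu_Z(N\sm K)\ge\abs X$. Let $K'\sse N\sm K$ attain this value. Considering $K\cup K'$ we get
\[
  \kappa\ge\abs K+\abs{K'}-\abs{\var(K)\cap R}-\abs{\var(K')\cap Z}-\abs X\ge\eta.
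\]

The assumption of Part 2 says $\abs{H\sm K}<\abs Z$. Match $H\sm K$ into $Z$, and let $y\in Z$ be unmatched. Changing $\alpha$ on $Z$ according to this matching gives a model, whatever the value of $y$.
\end{proof}

\subsection{The algorithm}

The procedure $\mathrm{Search}(P,X)$ receives a state, and returns a model containing $P$, or ``none'' if there is no such model. It repeats the following round, where all quantities refer to the current state.
\begin{enumerate}
\item If $\eta>\kappa$, or some $N_x$ is empty, or some clause of $H$ has no variable in $R$, return ``none''.
\item If $\eta\le g+\abs P$, make $P\cup X$ true, solve the remaining instance by Szeider's algorithm, and return the result.
\item Call the round \emph{final} if $\eta>\abs H-\abs R$. In that case take $y$ from Lemma \ref{lem:state}, and otherwise take any $y\in R$. Name its literals $x,\ol x$ such that the value of $\kappa$ for $(P\cup\set{\ol x},X)$ is at most that for $(P\cup\set x,X)$.
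\item Call $\mathrm{Search}(P\cup\set{\ol x},X)$. If it returns a model, or if the round is final, return its answer. Otherwise add $x$ to $X$.
\end{enumerate}
In Step 3 we have $H\ne\es$, and thus $R\ne\es$. A literal is added to $X$ only after its complement has been excluded, so all pairs considered are states. Correctness follows from Lemma \ref{lem:state}.

\begin{proof}[Proof of Theorem \ref{thm:sat}]
We bound the running time of $\mathrm{Search}(\es,\es)$. The \emph{potential} of a state is $p:=\kappa-g-\abs P$, and the potential of a call is that of its initial state. Within a call, $P$ is fixed and $N$ shrinks, so the potential does not increase. In a round reaching Step 3 we have
\begin{equation}\label{eq:active}
  \kappa\ge\eta>g+\abs P.
\end{equation}
Thus only calls of positive potential make further calls.

\emph{One round.} Consider a round reaching Step 3, with potential $p$, and let $p'$ be the potential of the call it makes. Let $M$ consist of the clauses of $N$ without the variable $y$, and let $A$ and $B$ consist of those containing $x$ and $\ol x$, respectively. Put $Z:=U\sm(\var(P)\cup\set y)$. As $y$ does not occur in $M$, \eqref{eq:gap} gives $\nu_Z(M)\le g+\abs P$. The two values compared in Step 3 are $\nu_Z(M\cup A)\le\nu_Z(M\cup B)$. By supermodularity their sum is at most
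\[
  \nu_Z(N)+\nu_Z(M)\le\kappa+1+g+\abs P.
\]
Also $\nu_Z(M\cup A)\le g+\abs P+\abs A$. Since $p'=\nu_Z(M\cup A)-g-\abs P-1$, we conclude
\begin{equation}\label{eq:child}
  p'\le\frac{p-1}2\qquad\text{and}\qquad p'\le\abs A-1.
\end{equation}

\emph{One call.} Consider a call of potential $p\ge1$ which makes $m$ calls, of potentials $p_1,\dots,p_m$. We claim
\begin{equation}\label{eq:sum}
  \sum_{j=1}^m\max(p_j,0)\le3p.
\end{equation}
Rounds $1,\dots,m-1$ are not final. In them $\eta=\abs H-\abs R$, that is, all of $R$ can be matched into $H$. Using in addition one clause from each $N_x$, all of $U\sm\var(P)$ can be matched into $N$. So in these rounds
\[
  \eta+\kappa=\abs H+\abs N-\abs R-\abs{U\sm\var(P)}.
\]
Let $j\le m-2$, and let $A_j$ be the set $A$ of round $j$. When $x$ is added to $X$, each clause of $A_j$ either moves from $H$ to $N\sm H$, or from $N\sm H$ out of $N$. Also $\abs R$ drops by $1$. Hence $\eta+\kappa$ drops by exactly $\abs{A_j}-1$. This number is non-negative, since round $j+1$ passes Step 1, and so by \eqref{eq:child} it is at least $\max(p_j,0)$. By \eqref{eq:active}, the total drop from round $1$ to round $m-1$ is at most $2p$. The last two calls contribute at most $p$ together, by \eqref{eq:child}. This proves \eqref{eq:sum}.

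\emph{The whole recursion.} A call of potential $p\ge1$ gives rise to at most $p^3$ calls of positive potential, itself included. This follows by induction from
\[
  1+\sum_{p_j\ge1}p_j^3\le1+3p\Big(\frac{p-1}2\Big)^2\le p^3.
\]
The initial potential is at most $c(F)$, and each call makes at most $n(F)$ calls directly. So there are at most $1+n(F)c(F)^3$ calls. By \eqref{eq:child}, the number $p+1$ at least halves whenever $P$ grows, and it is at least $2$ for every caller. Hence always $2^{\abs P}\le c(F)+1$. Step 2 therefore takes time $2^g$ times a polynomial, and all other work is polynomial.
\end{proof}

\section{On generalising the bound to non-boolean variables}
\label{sec:nonbool}

\begin{thm}\label{thm:nonbool}
There is a polynomial-time algorithm which, given a multi-clause-set $F$ with arbitrary finite domains and $L\subsetneq\var(F)$, returns a non-trivial autarky or a variable $v\in\var(F)\sm L$. In the second case $k:=\sigma(F;L)\ge1$, and
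\[
  \vd_F(v)\le k+w(v)+w(L)+\min\big(\sqrt{k-1},\ (q-1)\log_qk\big),
\]
where $q$ is any given upper bound on the domain sizes.
\end{thm}

\noindent Remarks (for $L=\es$):
\begin{enumerate}
\item Take $m$ variables of domain size $a$, where $a^m\le k+m(a-1)$. Take all $a^m$ clauses of length $m$, and repeat some of them to get $k+m(a-1)$ clauses. This multi-clause-set is lean, has $\sigma=\delta=k$, and has all degrees equal to $k+m(a-1)$.
\item With $m=2$ and $a=\floor{\sqrt{k-1}}+1$ we see that the bound $k+w(v)+\floor{\sqrt{k-1}}$ is attained for every $k\ge2$. For $k=1$ take $m=1$.
\item For $k\ge q$ take $a=q$ and $m=\floor{\log_qk}$. So the maximum of $\mvd(F)$, over lean $F$ of surplus $k$ with domain sizes at most $q$, lies between $k+(q-1)\floor{\log_qk}$ and $k+(q-1)(\log_qk+1)$.
\end{enumerate}

For a tight system $(U,\rho)$ of deficiency $k$ we write $s(V):=\delta_\rho(V)-k$, and call $t:=\min_{v\in U}s(\set v)\ge0$ its \textbf{slack}. The degree of $v$ is then $k+w(v)+s(\set v)$. We call a tight system \textbf{excessive} if $k\le t^2$ or $k<q^{t/(q-1)}$. By Lemma \ref{lem:lift}, Theorem \ref{thm:nonbool} follows from the next lemma. Assigning a non-boolean variable can destroy tightness even in a critical system, so we now have to select suitable values.

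\begin{lem}
We can compute a solution of every excessive system with domain sizes at most $q$.
\end{lem}
\begin{proof}
By Corollary \ref{cor:ext} we may assume that $k\ge1$ and that $(U,\rho)$ is critical, since passing to a core preserves $k$ and does not decrease $t$. Then $t\ge1$, and so $\abs U\ge2$. We construct polynomially many tight systems with fewer variables, whose solutions yield solutions of $(U,\rho)$, and show that one of them is excessive. It can be recognised by computing its deficiency and slack, and we continue with it. Every system in this recursion has, up to an additive constant, the form
\[
  A\mapsto\min_{W\sse L'}\big(\rho_0(T\cup A\cup\lit(W))-w(W)\big)
\]
for the original function $\rho_0$ and some $T,L'$. So it can be evaluated by one application of (S4), and the total time is polynomial.

\emph{The smaller systems.} Let $b$ be the minimum of $s(V)$ over $\es\ne V\subsetneq U$; then $1\le b\le t$. Fix a variable $v$ outside some minimiser, and let $U':=U\sm\set v$. For each $u\in U'$ which lies in a set $Y\sse U'$ with $s(Y)=b$, compute one such set. These sets and all singletons in $U'$ are the \emph{candidates}. For $x\in\lit(v)$ let $T_x:=\lit(v)\sm\set x$, the set of literals made true by falsifying $x$. For $Z\sse U'$ and a candidate $Y$ put
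\[
  \gamma_x(Z):=k+w(v)+w(Z)-\rho(T_x\cup\lit(Z)),\qquad \mu_Y(x):=\max_{Y\sse Z\sse U'}\gamma_x(Z).
\]

Fix a candidate $Y$, and let $\tau:=\rho^{U'\sm Y}$. By Lemma \ref{lem:elim} this is a system on $Y\cup\set v$ of deficiency $k$, and both $\beta:=\delta_\tau(Y)-k$ and $\beta':=\delta_\tau(\set v)-k$ are at least $b$. By the definitions,
\[
  \mu_Y(x)=\tau(\lit(Y)\cup\lit(v))-\tau(\lit(Y)\cup T_x)\ge0.
\]
Call $x$ \emph{good} for $Y$ if $\mu_Y(x)=0$, and \emph{bad} otherwise. For good $x$ let $S(Y,x)$ be the contraction of $\tau$ by the assignment falsifying $x$. A solution of it, together with that assignment, solves $\tau$, and so yields a solution of $(U,\rho)$ by Lemma \ref{lem:elim}. The deficiency of $S(Y,x)$ is
\begin{equation}\label{eq:kx}
  k_x=k+w(v)-\tau(T_x)=\max_{Z\sse U'\sm Y}\gamma_x(Z).
\end{equation}
For $Z\sse Y$, take a minimiser in the definition of $\tau(T_x\cup\lit(Z))$ and apply (S2). This gives
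\[
  \tau(T_x\cup\lit(Y))-\tau(T_x\cup\lit(Z))\le\rho(\lit(Y))-\rho(\lit(Z)).
\]
So in $S(Y,x)$ we have $\delta(Z)-\delta(Y)\ge s(Z)-s(Y)$. Hence for $s(Y)=b$ this system is tight, with slack at least $t-b$. For a singleton $Y$ it is trivially tight.

\emph{Counting.} Let $a$ be the number of good literals for $Y$, and let $e\ge0$ be the sum of $\mu_Y(x)-1$ over the bad ones. By (S1),
\[
  (w(v)+1-a)+e=\sum_x\mu_Y(x)\le\tau(\lit(Y)\cup\lit(v))-\tau(\lit(Y))=w(v)-\beta.
\]
Again by (S1), the differences $\tau(\lit(v))-\tau(T_x)$ sum to at most $\tau(\lit(v))=k+w(v)+\beta'$. Such a difference equals $k_x+\beta'$ for good $x$, and is at least $\mu_Y(x)$ for bad $x$ by (S2). Rearranging both inequalities, and using $\beta'\ge b$, we obtain
\begin{equation}\label{eq:count}
  a\ge\beta+1+e,\qquad k\ge\sum_{x\text{ good}}k_x+(a-1)(b-1)+e.
\end{equation}

\emph{One of the smaller systems is excessive.} Suppose that none is. Then always $k_x\ge1$. Put $r:=t-b$. For a candidate with $s(Y)=b$ we have $k_x\ge q^{r/(q-1)}$ and $k_x\ge r^2+1$, as well as $b+1\le a\le q$. Convexity of $z\mapsto q^{z/(q-1)}$ on $[0,q-1]$ gives $b+1\ge q^{b/(q-1)}$. So \eqref{eq:count} yields $k\ge q^{t/(q-1)}$, and to reach a contradiction it remains to show $k\ge t^2+1$. By \eqref{eq:count},
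\[
  k\ge(b+1)(r^2+1)+b(b-1)=t^2+1+br(r-2).
\]
This suffices unless $r=1$. So let $t=b+1$; we need $k\ge b^2+2b+2$.

Suppose first that $\mu_{\set u}(x)\ge2$ for some $u\in U'$ and some $x$. For the candidate $\set u$ we then have $e\ge1$. If $\beta\ge b+1$, then $a\ge b+3$, and \eqref{eq:count} gives
\[
  k\ge(b+3)+(b+2)(b-1)+1=b^2+2b+2.
\]
If $\beta=b$, then $a\ge b+2$, and $u$ lies in a candidate $Y$ with $s(Y)=b$. As $\mu_Y\le\mu_{\set u}$, at least $b+2$ literals are good for $Y$, each with $k_x\ge2$. Now \eqref{eq:count} for $Y$ gives
\[
  k\ge2(b+2)+(b+1)(b-1)=b^2+2b+3.
\]

In the remaining case $\gamma_x(Z)\le1$ for all $x$ and all $\es\ne Z\sse U'$. Take a candidate with $s(Y)=b$, and let $s_v:=s(\set v)\ge b+1$. For good $x$ we have $k_x\ge2$, so \eqref{eq:kx} forces $\gamma_x(\es)\ge2$. This means $\rho(\lit(v))-\rho(T_x)\ge s_v+2$. For bad $x$, some $Z$ satisfies
\[
  \rho(T_x\cup\lit(Z))<k+w(v)+w(Z)\le\rho(\lit(v)\cup\lit(Z)),
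\]
whence $\rho(\lit(v))-\rho(T_x)\ge1$ by (S2). Summing with (S1) gives
\[
  k+w(v)+s_v\ge a(s_v+2)+w(v)+1-a.
\]
Thus $k\ge(a-1)s_v+a+1\ge b^2+2b+2$, as required.
\end{proof}

\section{Conclusion and open problems}
\label{sec:open}

The bound of \cite{KZ10} is the first in a family of sharp bounds, one for each position of the degree sequence (Corollary \ref{cor:seq} and Lemma \ref{lem:sharp}). A violation of any of them yields an autarky in polynomial time. Autarkies whose variable sets realise the surplus, up to an additive constant, can be found whatever the degrees are (Corollary \ref{cor:near}). For unrestricted finite domains, the optimal bound for a single variable is given by Theorem \ref{thm:nonbool}. The following questions are not settled here.
\begin{enumerate}
\item For fixed $q\ge3$ and large surplus, our upper and lower bounds on the minimum degree differ by less than $2(q-1)$. What is the exact value?
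\item Is satisfiability decidable in polynomial time for $\sigma(F)=\delta(F)$ when the domain sizes are unbounded?
\item Lemma \ref{lem:sharp} treats each position separately. Which complete degree sequences occur for lean clause-sets of a given deficiency?
\end{enumerate}

\end{document}
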